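\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Det}{{\textstyle\det_V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}

\title{A short proof of Hashimoto's criterion\\ for modular invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hashimoto determined when the canonical module of a modular ring of invariants has positive dual $F$-signature, and showed that the signature is then at least the reciprocal of the group order. We prove this by counting dimensions and dualizing one commutative square. The proof uses neither Frobenius limits nor asymptotic surjective numbers, and does not assume the Cohen--Macaulay property. We also recover his $F$-rational rings of invariants which are not $F$-regular.
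\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a $k$-vector space $V$ of dimension $d$, and a finite group $G\subset\GL(V)$ containing no pseudo-reflection. Put $B=\Sym V$ and $A=B^G$. When $p$ divides $|G|$, the ring $A$ is never weakly $F$-regular \cite{Broer,Yasuda}. Hashimoto \cite{Hashimoto} discovered that it can still be $F$-rational.

His tool was the dual $F$-signature of Sannai \cite{Sannai}. He characterized the positivity of $s(\omega_{\hat A})$ by the $G$-module structure of $B$, and proved that a positive value is at least $1/|G|$; see Theorem~\ref{main.thm}. For this he constructed the asymptotic surjective number, extended it to a continuous function on a normed Grothendieck group, and evaluated it at a Frobenius limit computed by Hashimoto and Symonds \cite{HS}.

Smirnov and Tucker \cite{ST2} recently developed this method much further. They show that the normalized number of surjections converges for any pair of finite modules, and that over a domain the limit is proportional to the rank of the source. They also extend Hashimoto's bound to module-finite subrings of regular rings, and correct the proof of an inequality for finite extensions given in \cite{ST1}. Their theory rests on the asymptotic surjective number and on the linear algebra in the appendix of \cite{ST1}. It gives more than a criterion and a bound, and what we claim as new here is the proof, not the statements.

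We write the required surjections down directly. Let $\fn$ be the irrelevant ideal of $B$ and $q=p^e$. A dimension count gives about $q^d/|G|$ invariants which are linearly independent modulo $\fn^{[q]}$. They belong to a basis of $\hat B$ over $\hat B^q$. If the trace $\omega_{\hat B}\to\omega_{\hat A}$ is onto, duality turns them into a surjection from ${}^e\omega_{\hat A}$ to the same number of copies of $\omega_{\hat A}$. If the trace is not onto, its cokernel is a torsion module which allows only $O(q^{d-1})$ copies. No Frobenius direct image over $\hat A$ is decomposed, and the group plays no part in either step.

Section~\ref{surj.sec} contains this argument. In section~\ref{main.sec} we identify the trace with the transfer of $G$ and deduce Hashimoto's theorem. Section~\ref{example.sec} treats his examples.

\section{Surjections onto powers of the canonical module}\label{surj.sec}

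\para
In this section $k$ may be any perfect field of characteristic $p$. Let $S=k[[v_1,\dots,v_d]]$ with $d\ge1$, and let $\fn$ be its maximal ideal. Let $(R,\fm)$ be a complete Noetherian local $k$-subalgebra of $S$ over which $S$ is finite, of rank $h$. We write $q=p^e$, and ${}^eM$ for the module $M$ with scalars restricted along the $e$th Frobenius map. The $S$-module ${}^eS$ is free of rank $q^d$.

\para\label{duality.par}
For an $R$-module $M$, put $D(M)=\Hom_k(H^d_\fm(M),k)$. The canonical module of $R$ is $\omega=D(R)$. It is finite and torsion-free, and it is reflexive if $R$ is normal \cite{Aoyama}. We use two standard facts, neither of which requires $R$ to be Cohen--Macaulay.
\begin{enumerate}
\item[\bf a] $D(M)\cong\Hom_R(M,\omega)$ naturally in $M$, because $H^d_\fm(M)\cong M\otimes_RH^d_\fm(R)$.
\item[\bf b] $D({}^eR)\cong{}^e\omega$, because $H^d_\fm({}^eR)\cong{}^eH^d_\fm(R)$ and $k$ is perfect. The isomorphism raises the values of a functional to the $q$th power.
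\end{enumerate}
The {\em trace} $t:D(S)\to\omega$ is the dual of the inclusion $R\subset S$. Under {\bf a}, it is the map $f\mapsto f(1)$. Since $f(b)=(bf)(1)$, its image $\tau$ contains the image of every $R$-linear map $S\to\omega$.

\para
Let $b_e$ be the largest $n$ for which there is an $R$-linear surjection ${}^e\omega\to\omega^{\oplus n}$. The dual $F$-signature of $\omega$ is $s(\omega)=\limsup_{e\to\infty}b_e/q^d$.

\begin{theorem}\label{trace.thm}
With this notation, the following hold.
\begin{enumerate}
\item[\bf 1] If $t$ is surjective, then $b_e\ge q^d/h-O(q^{d-1})$, and so $s(\omega)\ge1/h$.
\item[\bf 2] If $t$ is not surjective, then $b_e=O(q^{d-1})$, and so $s(\omega)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $u_1=1,u_2,\dots,u_h\in S$ linearly independent over $R$, and put $E=\bigoplus_jRu_j$. Choose $0\ne c\in R$ with $cS\subset E$. A finite $R$-module $C$ killed by $c$ has dimension less than $d$. If $\fm$ has $\mu$ generators, then $\fm^{\mu q}\subset\fm^{[q]}$, so the Hilbert--Samuel polynomial of $C$ gives
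\begin{equation}\label{small.eq}
\dim_kC/\fm^{[q]}C=O(q^{d-1}).
\end{equation}

{\bf 1}. Take $a_1,\dots,a_n\in R$ whose classes form a $k$-basis of the image of $R$ in $S/\fn^{[q]}$. The $nh$ products $a_iu_j$ span the image of $E$ in $S/\fn^{[q]}$. The quotient by this image is a quotient of $C/\fm^{[q]}C$, where $C=S/E$. Hence $q^d\le nh+O(q^{d-1})$ by (\ref{small.eq}), and it suffices to prove $b_e\ge n$.

The $a_i$ are linearly independent in ${}^eS/\fn\cdot{}^eS={}^e(S/\fn^{[q]})$. By Nakayama's lemma they are part of an $S$-basis of ${}^eS$. So the formula $(x_i)\mapsto\sum_ix_i^qa_i$ defines a split injection $\beta:S^{\oplus n}\to{}^eS$. As the $a_i$ lie in $R$, it restricts to a map $\alpha:R^{\oplus n}\to{}^eR$. Applying $D$ to the square on the left, we obtain the square on the right:
\[
\begin{CD}
R^{\oplus n} @>{\alpha}>> {}^eR\\
@VVV @VVV\\
S^{\oplus n} @>{\beta}>> {}^eS
\end{CD}
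\qquad\qquad
\begin{CD}
\omega^{\oplus n} @<{D(\alpha)}<< {}^e\omega\\
@A{t^{\oplus n}}AA @AAA\\
D(S)^{\oplus n} @<{D(\beta)}<< D({}^eS).
\end{CD}
\]
Here $D(\beta)$ is onto because $\beta$ splits, and $t^{\oplus n}$ is onto by hypothesis. Therefore $D(\alpha)$ is onto.

{\bf 2}. Now put $C=\omega/\tau\ne0$. Sending $b\in S$ to the $u_1$-coordinate of $cb$ is an $R$-linear map $S\to R$ with $1\mapsto c$. Composing it with the maps $R\to\omega$ shows that $c\omega\subset\tau$, so (\ref{small.eq}) applies to $C$.

Let $\varphi:{}^e\omega\to\omega^{\oplus n}$ be surjective. The $R$-module $\tau$ is a quotient of a direct sum of copies of $S$. So is ${}^e\tau$, since ${}^eS\cong S^{\oplus q^d}$. By the last sentence of (\ref{duality.par}), $\varphi({}^e\tau)\subset\tau^{\oplus n}$. Thus $\varphi$ induces a surjection ${}^eC\to C^{\oplus n}$. Reducing it modulo $\fm$ gives $n\le\dim_kC/\fm^{[q]}C=O(q^{d-1})$.
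\end{proof}

\para
Comparison with a free submodule of full rank is a familiar device of Hilbert--Kunz theory \cite{Monsky}. Sannai dualizes maps $R^{\oplus n}\to{}^eR$ over Cohen--Macaulay rings in \cite[Lemma~3.6]{Sannai}, and the last step of {\bf 2} is the argument of \cite[Proposition~3.4]{Sannai}. The compatibility of trace images with Frobenius is well known from the theory of parameter test modules; see \cite{BST}.

\section{The criterion for a ring of invariants}\label{main.sec}

\para\label{setup.par}
We return to $k$, $V$, $G$, $B$ and $A$ of the introduction. Thus $\rank(g-1)\ge2$ for $1\ne g\in G$. Let $v_1,\dots,v_d$ be a basis of $V$, let $\Det=\bigwedge^dV$, and let $P\to\Det$ be the projective cover. For a $kG$-module $N$, the {\em transfer} is $\Tr=\sum_{g\in G}g:N\to N^G$. It is onto for $N=kG$, and hence for every projective $N$. Recall that projective and injective $kG$-modules coincide, and that a projective module remains projective when tensored over $k$ with any module.

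We apply section~\ref{surj.sec} to the completions $R=\hat A$ and $S=\hat B=R\otimes_AB$, so that $h=|G|$ and $\omega=\omega_{\hat A}$. Taking invariants commutes with the flat base change $A\to R$. In particular, $R=S^G$ is normal.

The description of $\omega$ in the next lemma is known; see \cite{Peskin}, \cite{Broer} and \cite[Remark~3.2]{GJS}. We include a proof in order to identify the map $t$ as well.

\begin{lemma}\label{transfer.lem}
There are isomorphisms $D(S)\cong S\otimes_k\Det$ and $\omega\cong(S\otimes_k\Det)^G$ of $R$-modules under which $t$ becomes $\Tr$.
\end{lemma}

\begin{proof}
Let $G$ act on $D(S)=\Hom_R(S,\omega)$ by $(gf)(b)=f(g^{-1}b)$. The group acts on $H^d_\fm(S)=H^d_\fn(B)$ preserving degrees. It acts on the top component $k\cdot[1/(v_1\cdots v_d)]$ through $\det^{-1}$, by the transformation law for generalized fractions \cite[Remark~4.3]{GJS}. The functional $\rho$ which extracts the coefficient of $[1/(v_1\cdots v_d)]$ is an $S$-basis of $D(S)$, and $g\rho=\det(g)\rho$. Hence $D(S)\cong S\otimes_k\Det$ equivariantly.

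Define $\iota:\omega\to D(S)^G$ by $\iota(w)(b)=\Tr(b)w$. Since $\Tr(b)f(1)=f(\Tr b)=(\Tr f)(b)$, we have $\iota\circ t=\Tr$. It remains to prove that $\iota$ is bijective.

Let $x$ be a closed point of $\Spec B$ with trivial stabilizer. If $b\in B$ is $1$ at $x$ and $0$ on the rest of the orbit of $x$, then $\Tr(b)$ is $1$ at $x$. The points with nontrivial stabilizer form a set of codimension at least two. So the ideal $\Tr(S)=\Tr(B)R$ of $R$ has height at least two. In particular it is nonzero, and $\iota$ is injective.

If $f\in D(S)^G$, then for $b,b'\in S$,
\[
\Tr(b')f(b)=\sum_gf\bigl((gb')b\bigr)=\sum_gf\bigl(b'(g^{-1}b)\bigr)=\Tr(b)f(b').
\]
Fix $b'$ with $\Tr(b')\ne0$, and put $w=f(b')/\Tr(b')\in\Frac(R)\otimes_R\omega$. Then $f(b)=\Tr(b)w$ for all $b$, so $\Tr(S)w\subset\omega$. Thus $w$ lies in the localization of $\omega$ at every prime of height one. As $\omega$ is reflexive, $w\in\omega$, and $f=\iota(w)$.
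\end{proof}

Conditions {\bf 1}--{\bf 4} below are those of Hashimoto. We add {\bf 5}, through which they are linked.

\begin{theorem}[Hashimoto]\label{main.thm}
In the situation of {\rm(\ref{setup.par})}, suppose that $p$ divides $|G|$. The following conditions are equivalent, and they imply $s(\omega_{\hat A})\ge1/|G|$.
\begin{enumerate}
\item[\bf 1] $s(\omega_{\hat A})>0$.
\item[\bf 2] The map $(B\otimes_kP)^G\to(B\otimes_k\Det)^G=\omega_A$ is onto.
\item[\bf 3] $H^1(G,B\otimes_k\rad P)=0$.
\item[\bf 4] Every finite-dimensional indecomposable $G$-summand of $B$ which contains $\det_V^{-1}$ is projective.
\item[\bf 5] $\Tr:B\otimes_k\Det\to(B\otimes_k\Det)^G$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1$\Leftrightarrow$5}. The cokernel of the map in {\bf 5} is a finite graded $A$-module, so it vanishes exactly when its completion does. By Lemma~\ref{transfer.lem}, this means that $t$ is onto. Theorem~\ref{trace.thm} gives both the equivalence and the bound.

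{\bf 2$\Leftrightarrow$5}. The module $B\otimes P$ is projective, so $(B\otimes P)^G=\Tr(B\otimes P)$. Since $B\otimes P\to B\otimes\Det$ is onto, the maps in {\bf 2} and {\bf 5} have the same image.

{\bf 2$\Leftrightarrow$3}. As $H^1(G,B\otimes P)=0$, the long exact cohomology sequence identifies the cokernel of the map in {\bf 2} with $H^1(G,B\otimes\rad P)$.

{\bf 4$\Leftrightarrow$5}. Let $N$ be a finite-dimensional indecomposable $kG$-module. We claim that $\Tr(N)=N^G$ if and only if $N$ is projective or $N^G=0$. The `if' part is clear. For the converse, it is enough to show that $N$ is projective when $\Tr(x)\ne0$ for some $x\in N$. The map $kG\to N$ with $1\mapsto x$ is then nonzero on the line $(kG)^G$. So it is injective on an injective hull $I\subset kG$ of this line. Hence $I$ is a summand of $N$, and $N\cong I$ is projective.

Apply the claim to $N=M\otimes\Det$, where $M$ is a finite-dimensional indecomposable summand of $B$. Here $N$ is projective if and only if $M$ is, and $N^G\ne0$ if and only if $M$ contains $\det_V^{-1}$. The transfer of a direct sum is onto exactly when that of each summand is, and $B$ is a direct sum of such modules $M$. The equivalence follows.
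\end{proof}

\begin{corollary}\label{rational.cor}
$A$ is $F$-rational if and only if it is Cohen--Macaulay and the conditions of Theorem~\ref{main.thm} hold.
\end{corollary}

\begin{proof}
The graded ring $A$ is $F$-rational exactly when $\hat A$ is, and it is then Cohen--Macaulay. By \cite{Sannai}, a reduced $F$-finite Cohen--Macaulay local ring with infinite residue field is $F$-rational if and only if its canonical module has positive dual $F$-signature.
\end{proof}

\section{Invariants of the affine group of the line}\label{example.sec}

\para
Let $p$ be odd, and let $G$ be the group of the $p(p-1)$ permutations $x\mapsto ax+b$ of $\mathbb F_p$, where $a\ne0$. The translations form a normal Sylow $p$-subgroup $Q$. Let $V$ be the direct sum of $r\ge1$ copies of the permutation representation $k^p$.

An element $g\ne1$ fixes at most one point of $\mathbb F_p$, so it has at most $(p+1)/2$ cycles. Thus $\rank(g-1)\ge r(p-1)/2$ on $V$, with equality for $x\mapsto-x$. It follows that $G$ contains a pseudo-reflection only for $(p,r)=(3,1)$. In that case $G=S_3$ and $A$ is a polynomial ring. We exclude it from now on.

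\para\label{monomial.par}
Let $z_j\in A$ be the product of the $p$ variables in the $j$th copy, and put $k[z]=k[z_1,\dots,z_r]$. The monomials fixed by $Q$ are the monomials in the $z_j$. The others are permuted freely by $Q$, so their span is projective over $kQ$, and hence over $kG$. Therefore $B=k[z]\oplus(\text{projective})$ as a $G$-module.

The next formula is a case of a theorem of Kemper \cite[(3.3)]{Kemper}. For completeness we prove it, using the method of Ellingsrud and Skjelbred \cite{ES}.

\begin{lemma}\label{depth.lem}
$\depth A=r+\min\{r(p-1),\,2(p-1)\}$. In particular, $A$ is Cohen--Macaulay exactly when $r\le2$.
\end{lemma}

\begin{proof}
The ring $\bar B=B/(z_1,\dots,z_r)$ is Cohen--Macaulay of dimension $\delta=r(p-1)\ge2$. The monomials divisible by no $z_j$ form a $G$-stable basis of $B$ over $k[z]$. Hence $A$ is free over $k[z]$ with $A/(z_1,\dots,z_r)=\bar B^G$, and $\bar B=k\oplus(\text{projective})$. For $i>0$ we get
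\[
H^i(G,\bar B)=H^i(G,k)=H^i(Q,k)^{\mathbb F_p^\times}.
\]
The group $\mathbb F_p^\times$ acts on the lines $H^{2j-1}(Q,k)$ and $H^{2j}(Q,k)$ by the $j$th power of a faithful character. So the first nonzero group occurs for $i=l:=2p-3$.

Take an injective resolution $I^\bullet$ of $k$ by finite free $kG$-modules. The complex $M^\bullet=(\bar B\otimes I^\bullet)^G$ computes $H^\bullet(G,\bar B)$. Its terms are direct sums of copies of $\bar B$, and so have depth $\delta$ over $\bar B^G$. Let $Y\subset Z\subset M^l$ be the coboundaries and the cocycles. Then $\depth Z\ge2$, and $Z/Y$ is nonzero of finite length, so $\depth Y=1$. The depth lemma, applied to the exact sequence
\[
0\to\bar B^G\to M^0\to\cdots\to M^{l-1}\to Y\to0,
\]
gives $\depth\bar B^G=\min\{\delta,l+1\}$. Adding $r$ gives the formula.
\end{proof}

\begin{theorem}[Hashimoto]
Let $(p,r)\ne(3,1)$. Then $A$ is not weakly $F$-regular, and its other properties depend on $r$ as follows.
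\begin{enumerate}
\item[\bf 1] For $r=1$ {\rm(}so $p\ge5${\rm)}, $A$ is $F$-rational.
\item[\bf 2] For $r=2$, $A$ is Gorenstein and is not $F$-rational.
\item[\bf 3] For odd $r\ge3$, $A$ is not Cohen--Macaulay, although $s(\omega_{\hat A})>0$.
\item[\bf 4] For even $r\ge4$, $A$ is quasi-Gorenstein and is not Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is the theorem of Broer and Yasuda recalled in the introduction. The character $\Det$ is the $r$th power of the sign, and multiplication by a generator of $\mathbb F_p^\times$ is an odd permutation. So $\Det$ is trivial exactly when $r$ is even, and then $\omega_{\hat A}\cong\hat A$ by Lemma~\ref{transfer.lem}.

By (\ref{monomial.par}), the transfer of $B\otimes\Det$ is onto if and only if that of $\Det$ is. For odd $r$ this holds, since $\Det$ has no nonzero invariant. For even $r$ it fails, since $|G|=0$ in $k$. By Theorem~\ref{main.thm}, $s(\omega_{\hat A})>0$ exactly when $r$ is odd. Now {\bf 1}--{\bf 4} follow from Lemma~\ref{depth.lem} and Corollary~\ref{rational.cor}.
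\end{proof}

\end{document}
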